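\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\adp}{\mathrm{ad}P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
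\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{String Bracket, Chord Diagrams and Flat Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed oriented manifold of any dimension $m$, and $G$ a connected complex reductive group. We define a string bracket on the homology of a complex of $G$-coloured chord diagrams in $M$. We prove that generalized holonomy is an isomorphism from this homology onto the $(2-m)$-shifted Poisson algebra of functions on the derived moduli space of flat $G$-connections. The Lie algebra map of Abbaspour and Zeinalian, defined for $G=\Gl(n)$ on the even equivariant loop homology of an even dimensional manifold, factors through this isomorphism. A version for labelled graphs preserves brackets for every Lie group with a nondegenerate invariant form. For surfaces, we obtain a proof of a conjecture of Andersen, Mattes and Reshetikhin.
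\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed curve $\gamma$ on a closed oriented surface defines a function $f_\gamma$ on the moduli space of flat $\Gl(n)$-connections, the trace of the holonomy. Goldman \cite{G} found that
\[
\{f_\gamma,f_\lambda\}=\sum_{p\in\gamma\cap\lambda}\varepsilon(p)\,f_{\gamma_p\lambda_p},
\]
where $\varepsilon(p)$ is the intersection sign and $\gamma_p\lambda_p$ is the product of the two loops based at $p$. The right hand side comes from a Lie bracket on curves, which Chas and Sullivan \cite{CS} extended to the equivariant homology $H^{S^1}_*(LM)$ of the free loop space of any closed oriented manifold $M$. Following the physical argument of \cite{CFP}, Abbaspour and Zeinalian \cite[Theorem 7.4]{AZ} proved that for $m=\dim M$ even and $G=\Gl(n,\R)$ or $\Gl(n,\C)$, generalized holonomy gives a map of Lie algebras
\begin{equation}\label{AZmap}
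H^{S^1}_{2*}(LM)\longrightarrow\cO(\mathcal{MC}).
\end{equation}
Here $\mathcal{MC}$ is the Maurer--Cartan moduli space of $\Omega^*(M,\adp)$, for a flat bundle $P$. They also treated several other classical groups. Algebraic and derived forms of this theorem were given in \cite{ATZ,BCER,Y}, and related brackets on representation algebras in \cite{MT}. For simply connected $M$ and reductive Lie algebras, there is a version for the traces attached to the Killing form \cite{BRZ}.

These results give homomorphisms into the Poisson algebra of the moduli space, and they do not determine that algebra. For a general $G$, the bracket of two traces need not be a polynomial in traces. Even for $\Gl(n)$, loop homology can miss every function of positive degree (Example \ref{hyp}). On surfaces, Andersen, Mattes and Reshetikhin \cite{AMR} dealt with the first difficulty by passing from loops to chord diagrams. They showed that chord diagrams give all regular functions for most classical groups, and conjectured this for all simple groups. Mattes \cite{Ma} proved the case of $G_2$. An extension of the chord diagram homomorphism to higher dimensions was proposed heuristically in \cite[\S8.1]{CFP}, and a bordism version of the algebra was studied in \cite{Che}.

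In this paper we describe the whole Poisson algebra by string topology. Let $G$ be a connected complex reductive group. Fix a nondegenerate invariant symmetric form $\langle\cdot,\cdot\rangle$ on its Lie algebra $\g$, with dual bases $\xi_i,\xi^i$. A \emph{chord diagram} $D$ in $M$ is a finite collection of oriented loops, each coloured by a finite dimensional representation of $G$, together with finitely many chords. A chord is a pair of points of the source circles which have the same image in $M$, and the ends of all chords are distinct. The \emph{Wilson function} $W_D$ is defined on all $G$-connections, flat or not. It is the product of the traces of the holonomies along the loops, where $\xi_i$ and $\xi^i$ are inserted at the two ends of each chord and $i$ is summed over.

Let $\cS_n(M)$ be the vector space spanned by the functions
\[
(p,\nabla)\longmapsto W_{D_p}(\nabla),\qquad p\in\Delta^n,
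\]
where $D_p$ is a family of maps of a fixed diagram into $M$, smooth on $\Delta^n\times(\text{arc})$ for each arc between chord ends. Restriction to faces makes $\cS_*(M)$ a chain complex, and union of diagrams makes it a commutative differential graded algebra. For $\Gl(n)$ it consists of chains of collections of loops, modulo the identities among traces of $n\times n$ matrices.

Let $\cM$ be the derived moduli space of flat $G$-bundles on $M$, and put $\cO_n(\cM)=H^{-n}(\cM,\cO)$. Thus $\cO_0(\cM)=\cO(\Hom(\pi_1M,G))^G$. The shifted symplectic form of \cite{PTVV} gives $\cO_*(\cM)$ a Poisson bracket of degree $2-m$. We define a bracket of the same degree on $H_*(\cS(M))$ by marking, intersecting and erasing, in the manner of Chas and Sullivan.

\begin{mainthm}
For every closed connected oriented manifold $M$ and every connected complex reductive group $G$, the generalized holonomy map
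\[
\Psi:\big(H_*(\cS(M)),\,\cdot\,,[\cdot,\cdot]\big)\longrightarrow\big(\cO_*(\cM),\,\cdot\,,\{\cdot,\cdot\}\big)
\]
is an isomorphism of graded Poisson algebras.
\end{mainthm}

For $G=\Gl(n,\C)$, regarding a loop as a diagram gives a map of graded Lie algebras $H^{S^1}_*(LM)\to H_*(\cS(M))$, through which \eqref{AZmap} factors (Corollary \ref{gl}). In the Maurer--Cartan setting of \cite{AZ}, and with labelled graphs in place of chord diagrams, we prove that holonomy preserves brackets for every Lie group with a nondegenerate invariant form, in every dimension and degree (Theorem \ref{derham}). For surfaces, surjectivity in degree zero is the conjecture of \cite{AMR} (Corollary \ref{amr}). Our map comes from a quasi-isomorphism of commutative differential graded algebras, but we compare the brackets only on homology.

We use several earlier ideas. Labelled graphs are the spin networks of \cite{Ba}, and they describe the $\mathrm{SL}_n$-character rings in \cite{Si}. Derived skein theories are constructed in \cite{MW,Bai}. Computing derived functions from a resolution by graphs is the method of representation homology \cite{BRY1,BRY2}, and Proposition \ref{qis} is a variant of it. Lemma \ref{tensors} is an instance of a theorem of Schrijver \cite{Sch}, applied to trace tensors. Theorem \ref{acyclic} is a nonabelian relative of Almgren's theorem on spaces of cycles \cite{Al}, and its proof uses covers like those of manifold calculus \cite{We}. Finding Hamiltonian vector fields by Poincar\'e duality is the approach of \cite{G,AZ}.

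Section \ref{networks} defines the string bracket for labelled graphs. Section \ref{inv} shows that every label can be written with chords. Section \ref{moduli} recalls the moduli space and its Poisson bracket. Section \ref{hol} constructs $\Psi$ and proves that it is bijective, and Section \ref{ham} proves that it preserves brackets. Section \ref{loops} returns to loops and Section \ref{surfaces} to surfaces. The appendix collects what we need about parallel transport.

\section{String bracket for networks}\label{networks}

Throughout, $X$ is a connected manifold with the homotopy type of a finite complex, and $M$ is a closed connected oriented manifold of dimension $m$. Chains are smooth and have complex coefficients.

Let $U$ be a product of simplices. We define an infinite graph $Q(U)$. Its vertices are the smooth maps $x:U\to X$. Each smooth map $e:U\times[0,1]\to X$ is an edge from $e_0=e(\cdot,0)$ to $e_1=e(\cdot,1)$, except that $e$ is collapsed to a vertex if it does not depend on the second variable. Attach a variable $g_e\in G$ to each edge, with $g_e=1$ if $e$ is collapsed. A gauge transformation $(\gamma_x)$, with one element of $G$ for each vertex, acts by $g_e\mapsto\gamma_{e_1}g_e\gamma_{e_0}^{-1}$.

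For vertices $x_1,\dots,x_k$, let $N(U;x_1,\dots,x_k)$ be the space of $\g^{\otimes k}$-valued regular functions of finitely many $g_e$ which transform by $\Ad(\gamma_{x_1})\otimes\dots\otimes\Ad(\gamma_{x_k})$. Put
\[
N^k(U)=\bigoplus_{x_1,\dots,x_k}N(U;x_1,\dots,x_k).
\]
An element of a summand is a $U$-family of finite graphs in $X$ with $k$ marked vertices, labelled by an equivariant function. We call it a \emph{network}. A smooth map $U'\to U$ induces a map of graphs $Q(U)\to Q(U')$, and hence a pullback $N^k(U)\to N^k(U')$ by substitution of variables.

We write $N^k$ or $N^k(X)$ for the chain complex of the simplicial vector space $N^k(\Delta^\bullet)$, and $N=N^0$. Multiplication of labels and the shuffle product give chain maps $\times:N^k\otimes N^l\to N^{k+l}$. In particular $N$ is a commutative differential graded algebra. Put $\cH_*(X)=H_*(N(X))$. Corollary \ref{SN} will identify it with $H_*(\cS(X))$.

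The prism operator, barycentric subdivision $\mathrm{Sd}$, and the usual homotopy from $\mathrm{Sd}$ to the identity are sums of pullbacks along affine maps. They are therefore available for any system of vector spaces with pullbacks in $U$.

\subsection*{Marking}
For $f\in N(U)$, define the \emph{variation functions} $F_e\in N(U;e_0)$ by
\[
\langle F_e,\xi\rangle=\frac{d}{dt}f(\dots,g_e\exp t\xi,\dots)\Big|_{t=0}.
\]
Let $E(U)=\bigoplus_eN(U;e_0)$, summed over the uncollapsed edges. Define maps $\var:N\to E$ and $\delta:E\to N^1$ by
\begin{equation}\label{delta}
\var f=\sum_e(e,F_e),\qquad \delta(e,\phi)=(e_1,\Ad(g_e)\phi)-(e_0,\phi).
\end{equation}
Both commute with pullbacks, where $(e,\phi)=0$ if $e$ is collapsed. The infinitesimal gauge invariance of $f$ says that $\delta\var f=0$.

For an edge $e$ over $U$, let $\tilde e(s,p,t)=e(p,st)$, an edge over $[0,1]\times U$. The element $(\tilde e,\phi)\in E([0,1]\times U)$ restricts to $0$ at $s=0$ and to $(e,\phi)$ at $s=1$. The prism operator turns this into a map $h:E_n\to E_{n+1}$ with $\partial h+h\partial=1$. We put
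\[
\mm=\delta\circ h\circ\var:N_n\to N^1_{n+1}.
\]
Then $\partial\mm+\mm\partial=\delta\var=0$. Geometrically, $\mm$ moves a marked point along each edge in turn.

\subsection*{Intersecting and erasing}
Let $X=M$ and choose a Riemannian metric. Let $T\subset M\times M$ be the set of pairs at distance less than the injectivity radius. Choose a Thom form $\tau$ of the diagonal with compact support $C\subset T$. Let $u$ be the cocycle $u(\sigma)=\int_\sigma\tau$, with the sign for which $u\cap[M\times M]$ is the class of the diagonal.

For an open set $O\subset M\times M$, let $N^2|_O$ be the sum of the summands for which $x=(x_1,x_2)$ maps into $O$. By subdivision, $N^2|_T+N^2|_{M\times M\setminus C}\subset N^2$ is a quasi-isomorphism. On this subcomplex the cap product
\[
u\cap(x,\phi)=u(x|_{[0,\dots,m]})\;(x,\phi)|_{[m,\dots,n]}
\]
kills the second summand and takes values in $N^2|_T$. For $y,y'\in H_*(N^1)$ we put
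\begin{equation}\label{bullet}
y\bullet y'=(-1)^{m(|y|-m)}\,u\cap(y\times y')\in H_*(N^2|_T).
\end{equation}
If $(x_1,x_2)$ maps into $T$, the minimal geodesics form an edge $e$ from $x_1$ to $x_2$. Define a chain map $\ee:N^2|_T\to N$ by $\ee(\sum\phi_1\otimes\phi_2)=\sum\langle\Ad(g_e)\phi_1,\phi_2\rangle$. When $x_1=x_2$, this joins the two marked points by a chord.

\begin{defn}
The \emph{string bracket} of $a,b\in\cH_*(M)$ is
\begin{equation}\label{bracket}
[a,b]=(-1)^{|a|-m}\,\ee(\mm a\bullet\mm b)\in\cH_{|a|+|b|+2-m}(M).
\end{equation}
\end{defn}

We use the same signs for the loop product and the Chas--Sullivan bracket. The constructions of this section also make sense over $\R$, for any Lie group with a nondegenerate invariant symmetric form, if the labels are taken to be smooth functions.

\section{Invariant functions and chord diagrams}\label{inv}

For a representation $V$ of $G$, put $\theta_{V,j}(\zeta_1,\dots,\zeta_j)=\tr_V(\zeta_1\cdots\zeta_j)$. Let $\mathsf c=\sum\xi_i\otimes\xi^i$. Take a tensor power of $\mathsf c$, use some of its legs to fill all the arguments of some forms $\theta_{V,j}$, and put the remaining $r$ legs in any order. We call a linear combination of such elements of $\g^{\otimes r}$ a \emph{chord tensor}. Each $\theta_{V,j}$ here is the contribution of a constant loop with colour $V$ and $j$ chord ends.

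\begin{lem}\label{tensors}
Every element of $(\g^{\otimes r})^G$ is a chord tensor.
\end{lem}

\begin{proof}
Let $K\subset G$ be a maximal compact subgroup with Lie algebra $\kk$, and let $V_0$ be a faithful representation. The form $\beta=-\theta_{V_0,2}$ is positive definite on $\kk$. The endomorphism $\mathsf c\beta$ of $\g$ is invertible, so its inverse is a polynomial in $\mathsf c\beta$. Hence $\beta^{-1}=(\mathsf c\beta)^{-1}\mathsf c$ is a chord tensor, and we may use $\beta^{-1}$ in place of $\mathsf c$.

We claim that the common stabilizer of all the $\theta_{V,j}$ in $\mathrm O=\mathrm O(\kk,\beta)$ is $\Ad(K)$. An element $o$ of the stabilizer preserves $\beta$ and $\beta([\cdot,\cdot],\cdot)$, so it is an automorphism of $\kk$. For each $V$, the semisimple $\g$-modules $V$ and $o^*V$ have the same traces on $U\g$, so they are isomorphic. After composing with an element of $\Ad(K)$, we may assume that $o$ preserves a maximal abelian subalgebra $\mathfrak t$ and a positive system of roots. Then $o$ fixes every dominant weight of $G$, and so it is the identity on $\mathfrak t$. Such an automorphism comes from the maximal torus, which proves the claim.

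Descending chains of closed subgroups of $\mathrm O$ are finite. Hence finitely many $\theta_{V,j}$ already have stabilizer $\Ad(K)$. Their real and imaginary parts form a point $\theta$ in a finite sum $Z$ of tensor powers of $\kk^*$. These parts are linear combinations of trace forms, because $\overline{\theta_{V,j}}=\theta_{V^*,j}$ on $\kk$.

Let $w\in(\kk^{\otimes r})^K$. Then $o\theta\mapsto ow$ is a well defined continuous map on the compact orbit $\mathrm O\theta$. Approximate it uniformly by a polynomial map and average over $\mathrm O$. This gives equivariant polynomial maps $\Phi:Z\to\kk^{\otimes r}$ with $\Phi(\theta)$ arbitrarily close to $w$. The values $\Phi(\theta)$ of all such maps form a linear subspace of $\kk^{\otimes r}$, so $w=\Phi(\theta)$ for one of them. By the first fundamental theorem for the orthogonal group, the invariants of $\mathrm O$ in a tensor power of $\kk$ are spanned by complete pairings. After polarization, this expresses $\Phi(\theta)$ as a linear combination of contractions of components of $\theta$ with copies of $\beta^{-1}$. So $w$ is a chord tensor. Finally, $(\g^{\otimes r})^G=(\kk^{\otimes r})^K\otimes\C$.
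\end{proof}

\begin{thm}\label{span}
Let $\Gamma$ be a finite graph. Every gauge invariant regular function of the variables $g_e$, for $e$ an edge of $\Gamma$, is a linear combination of Wilson functions of chord diagrams in $\Gamma$.
\end{thm}

\begin{proof}
We treat each component separately and gauge away a maximal tree. This reduces the statement to $\cO(G^k)^G$. The space $\cO(G^k)$ is spanned by the functions $\prod_i\tr_{V_i}(v_ig_i)$, with $V_i$ irreducible and $v_i\in\operatorname{End}V_i$. As $G$ is connected, $V_i$ is an irreducible $\g$-module. By Burnside's theorem, the tensor algebra of $\g$ maps onto $\operatorname{End}V_i$. Thus the equivariant maps
\[
\g^{\otimes(r_1+\dots+r_k)}\to\cO(G^k),\qquad \bigotimes_{i,j}\zeta_{ij}\mapsto\prod_i\tr_{V_i}(\zeta_{i1}\cdots\zeta_{ir_i}g_i)
\]
are jointly surjective. Since $G$ is reductive, they remain so on invariants. The image of a chord tensor is a combination of Wilson functions of diagrams formed by the $k$ generating loops and some constant loops at the base point. Lemma \ref{tensors} finishes the proof.
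\end{proof}

\section{Symplectic structure of the derived moduli space}\label{moduli}

For a connected space $Y$, let $\cM(Y)=\Map(Y,BG)$ be the derived stack of $G$-local systems. Each $y\in Y$ gives an adjoint vector bundle $\g_y$ on $\cM(Y)$. Let $\cF^k$ be the local system of complexes on $Y^k$ with fibres $R\Gamma(\cM(Y),\g_{y_1}\otimes\dots\otimes\g_{y_k})$, and put
\[
\cO^k(Y)=C_*(Y^k;\cF^k).
\]
These complexes are covariant in $Y$, and we grade them homologically. In particular $\cO^0(Y)$ is the complex of functions on $\cM(Y)$. We use three standard facts.

\smallskip
(i) After a choice of base point, $\cM(Y)=[\operatorname{Spec}\mathcal A(Y)/G]$. The functor $\mathcal A$, from pointed connected spaces to connective commutative differential graded algebras with $G$-action, preserves homotopy colimits, and $\mathcal A(S^1)=\cO(G)$. See \cite{BRY1} and \cite[Appendix]{BRY2}. Since $G$ is reductive, $R\Gamma$ is given by taking $G$-invariants.

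\smallskip
(ii) The tangent complex of $\cM(Y)$ is $C^*(Y;\g)[1]$ and the cotangent complex is $C_*(Y;\g^*)[-1]$, naturally in $Y$. We identify $\g^*$ with $\g$. The de Rham differential is then a natural map $d:\cO^0(Y)\to\cO^1(Y)$ of degree one. If $Y$ is a graph, then $\cM(Y)=[G^{\text{edges}}/G^{\text{vertices}}]$. In this case $\cO^0(Y)$ is the ring of gauge invariant functions, $\cO^1(Y)$ is the cellular complex with differential $\delta$ in degrees $1$ and $0$, and $d=\var$, as in \eqref{delta}. Infinite graphs are covered by passing to filtered colimits.

\smallskip
(iii) The stack $\cM=\cM(M)$ has a $(2-m)$-shifted symplectic form $\omega$. On the tangent complex, $\omega$ is the cup product followed by $\langle\cdot,\cdot\rangle$ and evaluation on $[M]$ \cite[Theorem 2.5]{PTVV}. It determines a shifted Poisson structure whose bivector is the inverse pairing \cite[Theorem 3.2.4]{CPTVV}. Hence $\cO_*(\cM)$ is a graded Poisson algebra.

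\smallskip
By (ii) and (iii), the Hamiltonian vector field $X_\psi$ of $\psi\in\cO_*(\cM)$ is Poincar\'e dual to $d\psi$, and $\{\psi,\psi'\}=\pm\omega(X_\psi,X_{\psi'})$. Since $u\cap[M\times M]$ is the diagonal, Poincar\'e duality takes the cup product to the product \eqref{bullet}, for any local coefficients. Therefore
\begin{equation}\label{poisson}
\{\psi,\psi'\}=(-1)^{|\psi|-m}\,\ee(d\psi\bullet d\psi').
\end{equation}
Here $\ee:C_*(T;\cF^2)\to\cO^0(M)$ retracts $T$ onto the diagonal and contracts $\g_y\otimes\g_y$ with the form. Sign conventions for shifted brackets vary, and \eqref{poisson} fixes ours.

\subsection*{The Maurer--Cartan description}
The setting of \cite{AZ} is the de Rham counterpart of the above. To see classes of both parities we allow graded coefficients. Let $R=\C\oplus R_+$ be a finite dimensional commutative differential $\mathbb Z$-graded algebra, graded cohomologically, with $R_+$ a nilpotent differential ideal. For a real Lie group, replace $\C$ by $\R$.

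A \emph{generalized connection} on a $G$-bundle $P$ is a sum $\A=\nabla+\alpha$, where $\nabla$ is a connection and $\alpha\in\Omega^*(M,\adp)\otimes R_+$ has total degree one. It is \emph{flat} if $\nabla$ is flat and
\[
(d_\nabla+d_R)\alpha+\tfrac12[\alpha,\alpha]=0.
\]
The tangent complex at a flat $\A$ is $L[1]$, where $L=(\Omega^*(M,\adp)\otimes R,d_\A)$, and $\omega(\eta,\eta')=\int_M\langle\eta,\eta'\rangle$.

By a \emph{current} we mean a continuous $R$-linear map $L\to R$. The pairing $\omega$ embeds $L$ in the complex of currents. This is a quasi-isomorphism, as one sees by filtering by the powers of $R_+$ and using de Rham's theorem for the flat bundle $\adp$. If the differential of a function $\psi$ at $\A$ is a closed current, its Hamiltonian vector $X_\psi\in H^*(L)$ is the corresponding class. The Poisson bracket is again $\pm\omega(X_\psi,X_{\psi'})$, that is,
\begin{equation}\label{poissonDR}
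\{\psi,\psi'\}(\A)=(-1)^{|\psi|-m}\,d\psi\bullet d\psi'\in H^*(R),
\end{equation}
where $\bullet$ is the intersection number of closed currents, with the sign convention of \eqref{bullet}. It is computed by evaluating $d\psi\times d\psi'$ on any smooth closed form on $M\times M$ that is cohomologous, as a current, to the Schwartz kernel of the identity. Indeed, this holds for smooth currents, and the value depends only on the classes of $d\psi$ and $d\psi'$.

\section{Generalized holonomy}\label{hol}

Put $Q_n=Q(\Delta^n)$. This graph is connected, since any two simplices in $X$ are homotopic. Let $X_\bullet$ and $PX_\bullet$ be the simplicial sets of smooth maps $\Delta^n\to X$ and $\Delta^n\times[0,1]\to X$. The realization $|Q_\bullet|$ is obtained by attaching $|PX_\bullet|\times[0,1]$ to $|X_\bullet|$ along
\[
|PX_\bullet|\times\{0,1\}\;\cup\;|X_\bullet|\times[0,1].
\]
This subspace is a deformation retract of the cylinder, because the inclusion of constant paths is a homotopy equivalence. Hence evaluation $|Q_\bullet|\to X$ is a weak equivalence, and $X$ is the homotopy colimit of the graphs $Q_n$.

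An element of $N(\Delta^n;x_1,\dots,x_k)$ is a section of $\g_{x_1}\otimes\dots\otimes\g_{x_k}$ over $\cM(Q_n)$. Pulling it back along $\cM(X)\to\cM(Q_n)$ gives a map of coefficient systems $N(\Delta^n;x)\to\cF^k(x)$ on the simplicial set $X^k_\bullet$. On chains we obtain natural maps in the derived category,
\[
\Psi^k:N^k(X)\to\cO^k(X).
\]
They are compatible with the products $\times$, by the Eilenberg--Zilber theorem. We call $\Psi=\Psi^0$ the \emph{generalized holonomy map}.

\begin{prop}\label{qis}
The map $\Psi$ is a quasi-isomorphism of commutative differential graded algebras.
\end{prop}

\begin{proof}
A base point of $X$ makes $Q_\bullet$ a simplicial object in pointed connected spaces. By (i), $\mathcal A(X)$ is the realization of $\mathcal A(Q_\bullet)$. Realizations of commutative algebras are computed on the underlying complexes, and they commute with $G$-invariants. Finally, $\mathcal A(Q_n)^G=N(\Delta^n)$.
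\end{proof}

In the de Rham picture, holonomy is given by iterated integrals. A generalized connection $\A$ on $X$ has a holonomy along each edge of $Q(U)$ (Appendix \ref{app}). Substituting these holonomies for the $g_e$ in a network $f\in N(U)$ gives the \emph{Wilson form}
\[
W_f(\A)\in(\Omega^*(U)\otimes R)^0.
\]
It is multiplicative in $f$, natural in $U$, and closed if $\A$ is flat. Marked networks have Wilson forms in the same way, with values in the pullbacks of $\adp$ at the marks.

We pair an $n$-chain with a form by $\oint=(-1)^{n(n-1)/2}\int$, as the Koszul rule requires. For $a\in N_n$ put
\begin{equation}\label{integral}
\Psi_a(\A)=\oint_{\Delta^n}W_a(\A)\in R^{-n}.
\end{equation}
For flat $\A$, the theorems of Stokes and Fubini show that $a\mapsto\Psi_a(\A)$ is a map of differential graded algebras. So a class $a\in\cH_n(X)$ has a value $\Psi_a(\A)\in H^{-n}(R)$. A path of gauge transformations gives a flat generalized connection on $X\times\R$, so this value is gauge invariant by the homotopy invariance of $\cH_*$.

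The complex $N$ has very few relations. For instance, it distinguishes a loop from its reparametrizations. We now show that imposing all the identities satisfied by holonomies does not change its homology. Let $\cI_0\subset N$ be the ideal of networks whose Wilson function vanishes for every ordinary connection. Let $\cI_\infty\subset\cI_0$ be the ideal of those whose Wilson form vanishes for every generalized connection, over every $R$. In both cases all bundles are allowed and flatness is not required.

\begin{thm}\label{acyclic}
The complexes $\cI_0(X)$ and $\cI_\infty(X)$ are acyclic.
\end{thm}

\begin{proof}
Let $\cI$ be either ideal. It is preserved by pullbacks in $U$ and by smooth maps $X\to X'$.

\emph{Step 1: homotopy invariance.} A smooth homotopy $H:X\times[0,1]\to X'$ takes $f\in\cI(X)(U)$ to a network over $U\times[0,1]$. We claim that this network lies in $\cI(X')$. For $\cI_0$ this is clear. For $\cI_\infty$, trivialize along $[0,1]$ and write $H^*\A=\A_s+ds\,\nu_s$. For fixed $s$, this is a generalized connection on $X$ over $R\otimes\Lambda[ds]$. The Wilson form of the new network at time $s$ is $W_f(\A_s+ds\,\nu_s)=0$. The prism operator now shows that $H_*(\cI(X))$ is a homotopy functor of $X$.

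\emph{Step 2: if $X'\subset X$ is open, then $\cI(X')=\cI(X)\cap N(X')$.} One inclusion is functoriality. For the other, take $f$ in the right hand side, a point $p\in U$, and $\A$ on a bundle $P\to X'$. The value of $W_f(\A)$ at $p$ depends only on the germ of $\A$ along the image of the graph at $p$. That image is compact and has covering dimension at most one. As $G$ is connected, $P$ is trivial near it. Using a cutoff function, we extend the germ to the trivial bundle over $X$. Hence the value is zero.

\emph{Step 3: $X$ has the homotopy type of a wedge of $r$ circles.} By Step 1 we may take $X$ to be the interior of a disc with $r$ bands. Let $\rho:X\to X$ send the disc to a point and send each band onto a smooth loop going once through that band. We can choose $\rho$ smooth, of rank at most one, and homotopic to the identity.

Evaluation on flat connections gives a simplicial map from $N(\Delta^\bullet)$ to the constant simplicial algebra $\cO(G^r)^G$. It is a surjective quasi-isomorphism by Proposition \ref{qis}. Its kernel $\mathcal J$ is therefore acyclic, and it contains $\cI$.

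For any $\A$, the pullback $\rho^*\A$ has no components of form degree two or more. Its component of form degree zero does not enter the holonomy. What remains is a $G(R^0)$-connection, which is flat because $\rho^*$ kills $2$-forms. Hence $W_{\rho_*f}(\A)=W_f(\rho^*\A)=0$ for $f\in\mathcal J$. So $\rho_*:\cI\to\cI$ factors through $\mathcal J$. It induces the identity on homology, and therefore $\cI$ is acyclic.

\emph{Step 4: induction.} Suppose that $X$ is homotopy equivalent to a finite complex of dimension $d\ge2$, and that the theorem holds for smaller $d$. By Step 1 we may take $X$ to be the interior of a compact handlebody with handles of index at most $d$. We arrange that the $d$-handles $D^d\times D^l$ are disjoint and attached last. For $q$ in the interior of $D^d$, let $Z_q\subset X$ be the union of the cocores $\{q\}\times D^l$. For $j\ge0$, the manifold
\[
X_{q_0\dots q_j}=X\setminus(Z_{q_0}\cup\dots\cup Z_{q_j})
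\]
is connected and homotopy equivalent to a finite complex of dimension $d-1$. Consider the \v Cech double complex
\[
0\leftarrow\cI(X)\leftarrow\bigoplus_{q_0}\cI(X_{q_0})\leftarrow\bigoplus_{q_0,q_1}\cI(X_{q_0q_1})\leftarrow\cdots.
\]
All columns except the first are acyclic by induction.

Let $z$ be a cycle in the row of simplicial degree $n$, possibly in the first column. It involves finitely many edges and vertices. Fix $p\in\Delta^n$. Since $d\ge2$, Sard's theorem gives a $q$ such that all of these miss $Z_q$ at the parameter $p$, and hence at all nearby parameters. It follows that for large $i$, each affine simplex $\lambda$ occurring in $\mathrm{Sd}^i$ admits a $q$ such that $\lambda^*z$ misses $Z_q$. Now $\lambda^*z$ is again a cycle in its row. By Step 2, we may prefix $q$ to all its indices, and this produces an element whose \v Cech boundary is $\lambda^*z$. So $\mathrm{Sd}^iz$ is a \v Cech boundary.

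The rows therefore become exact in the direct limit along $\mathrm{Sd}$. This limit does not change the homology of the columns, because $\mathrm{Sd}$ is homotopic to the identity. Hence the first column is acyclic too.
\end{proof}

\begin{cor}\label{SN}
The Wilson function gives a surjective quasi-isomorphism $N(X)\to\cS(X)$ of differential graded algebras.
\end{cor}

\begin{proof}
A family of chord diagrams is a network on the graph obtained by collapsing its chords. Conversely, apply Theorem \ref{span} to the label of a network, and compose the resulting diagrams with the given family of maps to $X$. After reparametrizing the arcs, this shows that the Wilson function of the network lies in $\cS(X)$. Hence $\cS(X)=N(X)/\cI_0$.
\end{proof}

From now on we identify $\cH_*(X)=H_*(N/\cI_\infty)=H_*(\cS(X))$.

\section{Hamiltonian vector fields and Poisson bracket}\label{ham}

The next lemma says that the Hamiltonian vector field of $\Psi(a)$ is Poincar\'e dual to the marked cycle $\mm a$. It extends \cite[Lemma 7.2]{AZ}.

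\begin{lem}\label{dpsi}
The map $\Psi^1$ is a quasi-isomorphism, and $d\Psi(a)=\Psi^1(\mm a)$ for all $a\in\cH_*(X)$.
\end{lem}

\begin{proof}
As an $\mathcal A(X)$-module, $C_*(X;\g)$ is the realization of $C_*(Q_\bullet;\g)\otimes_{\mathcal A(Q_\bullet)}\mathcal A(X)$. Since $\mathcal A(X)=|\mathcal A(Q_\bullet)|$ and realization commutes with tensor products, it is also the realization of $C_*(Q_\bullet;\g)$. Taking invariants gives $\cO^1(X)\simeq|\cO^1(Q_\bullet)|$.

By (ii), the latter is the cone of $\delta:E\to N^1$, with differential $(\phi,y)\mapsto(-\partial\phi,\delta\phi+\partial y)$. The map $\Psi^1$ is the inclusion of $N^1$ in the cone. It is a quasi-isomorphism because $h$ contracts $E$.

By naturality, $d$ on $X$ is the realization of $d$ on the graphs $Q_n$. There it is $\var$, and there are no higher homotopies to specify, since $\cO^0(Q_n)$ lies in degree zero and $\cO^1(Q_n)$ in degrees at most one. So for a cycle $a$, the class $d\Psi(a)$ is represented by $(\var a,0)$. The boundary of $(h\var a,0)$ is $(-\var a,\mm a)$, which proves the formula.
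\end{proof}

\begin{thm}\label{main}
For every closed connected oriented manifold $M$ and every connected complex reductive group $G$, the generalized holonomy map $\Psi:H_*(\cS(M))\to\cO_*(\cM)$ is an isomorphism of graded Poisson algebras.
\end{thm}

\begin{proof}
It is an isomorphism of algebras by Proposition \ref{qis} and Corollary \ref{SN}.

The map $\Psi^2$ is induced by a map of coefficient systems on $M_\bullet\times M_\bullet$. It therefore commutes with restriction to open sets and with the cap product by $u$. As the $\Psi^k$ respect $\times$, we have
\[
\Psi^2(y\bullet y')=\Psi^1y\bullet\Psi^1y'\quad\text{in }H_*(T;\cF^2).
\]

The geodesic edges define a simplicial map $T_\bullet\times[0,1]\to Q_\bullet$. It is a homotopy between the two projections $T\to M$, constant on the diagonal. Over $\cM(Q_n)$, parallel transport along this homotopy is $\Ad(g_e):\g_{x_1}\to\g_{x_2}$. Its pullback to $\cM$ is thus the identification of the local systems $\g_{x_1}$ and $\g_{x_2}$ on $T$ which extends the identity on the diagonal. This is the identification used in \eqref{poisson}, so $\Psi\circ\ee=\ee\circ\Psi^2$.

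Combining these two facts with Lemma \ref{dpsi} and \eqref{poisson}, we get
\begin{align*}
\Psi[a,b]&=(-1)^{|a|-m}\,\ee(\Psi^1\mm a\bullet\Psi^1\mm b)\\
&=(-1)^{|a|-m}\,\ee(d\Psi a\bullet d\Psi b)=\{\Psi a,\Psi b\}.
\end{align*}
Since $\Psi$ is injective, it also follows that \eqref{bracket} satisfies the axioms of a graded Poisson bracket and does not depend on the metric or on $\tau$.
\end{proof}

We now prove the corresponding statement for the integrals \eqref{integral}. In the rest of this section, $G$ may also be any Lie group with a nondegenerate invariant symmetric form. Fix a flat $\A$ on $M$. A marked network $y=(x,\phi)\in N^1_n$ defines a current
\[
J_y(\eta)=\oint_{\Delta^n}\langle W_\phi(\A),x^*\eta\rangle.
\]
As $W_\phi(\A)$ is covariantly closed, $y\mapsto J_y$ is a chain map. In the same way, $N^2$ maps to currents on $M\times M$, and $J_{y\times y'}=J_y\times J_{y'}$.

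\begin{lem}\label{current}
For $a\in N_n$, the differential of $\Psi_a$ at $\A$ is the current $J_{\mm a}$.
\end{lem}

\begin{proof}
Let $\eta\in L$ have degree one. Other degrees reduce to this case by adjoining a square zero parameter to $R$. Let $g_e(s)$ be the holonomy along $e$ from $0$ to $s$. By \eqref{variation}, the derivative of $W_a$ in the direction $\eta$ is
\[
-\sum_e\int_0^1\big\langle\Ad(g_e(s))W_{F_e},\ i_{\partial_s}e^*\eta\big\rangle\,ds.
\]
The holonomy along $\tilde e$ is $g_e(s)$, with no $ds$ component. Hence $\Ad(g_e(s))W_{F_e}$ is the Wilson form of the first term of $\delta(\tilde e,F_e)$, whose marked vertex is $(s,p)\mapsto e(p,s)$. The second term of $\delta(\tilde e,F_e)$ does not depend on $s$, so it defines the zero current. Integrating over $\Delta^n$, we find that the derivative of $\Psi_a$ is $(-1)^{n+1}J_{\mm a}(\eta)$. The factor $(-1)^{n+1}$ is the Koszul sign with which a current of degree $n+1$ acts on the shifted complex $L[1]$.
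\end{proof}

\begin{thm}\label{derham}
Let $G$ be any Lie group with a nondegenerate invariant symmetric form, and let $\A$ be a flat generalized connection on a $G$-bundle over $M$. For all $a,b\in\cH_*(M)$,
\[
\Psi_{[a,b]}(\A)=\{\Psi_a,\Psi_b\}(\A)\quad\text{in }H^*(R).
\]
\end{thm}

\begin{proof}
Let $g$ be the holonomy along the family of minimal geodesics parametrized by $T$. The form $\kappa=\sum\xi_i\otimes\Ad(g)\xi^i$ on $T$ is covariantly closed and restricts to $\mathsf c$ on the diagonal. The Thom form $\tau$ differs from the current of integration over the diagonal by $d\mu$, for a current $\mu$ with compact support in $T$. Hence $\tau\kappa$ differs from the kernel of the identity by $d_\A(\mu\kappa)$. By Lemma \ref{current}, the intersection number in \eqref{poissonDR} is obtained by evaluating $J_{\mm a\times\mm b}$ on $\tau\kappa$.

Replace $\mm a\times\mm b$ by a homologous cycle $c+c'$, with $c\in N^2|_T$ and $c'\in N^2|_{M\times M\setminus C}$. The chain $c'$ contributes nothing. By the definition of $\ee$, a term $(x,\phi)$ of $c$ contributes the integral of $x^*\tau\wedge W_{\ee(x,\phi)}$.

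Integration over simplices takes the wedge product to the cup product up to a chain homotopy which is natural and bilinear in the two forms \cite{Gu}. Apply it to the closed forms $x^*\tau$ and $W_{\ee(x,\phi)}$, and sum over the terms of $c$. The error is a $d_R$-exact element plus the value of the homotopy on $\partial c$. That value is zero, because $\partial c=-\partial c'$ and $x^*\tau=0$ on every term of $\partial c'$. The cup product term is the integral of the Wilson form of $\ee(u\cap c)$. Thus
\[
J_{\mm a}\bullet J_{\mm b}=\Psi_{\ee(\mm a\bullet\mm b)}(\A),
\]
and the theorem follows from \eqref{bracket} and \eqref{poissonDR}.
\end{proof}

\section{String bracket for loops}\label{loops}

Let $G$ be connected reductive again. Let $f\in\cO(G)^G$ have variation function $F:G\to\g$. A simplex of $LM\times_{S^1}ES^1$ gives a circle bundle over $\Delta^n$ with a map to $M$. Trivialize the bundle and label the circle by $f$. The Wilson form of this network does not depend on the trivialization (Appendix \ref{app}). We obtain a chain map to $N/\cI_\infty$, and hence a map
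\[
\iota_f:H_*^{S^1}(LM)\to\cH_*(M).
\]
By construction, $\Psi_{\iota_fa}(\A)$ is the integral over $a$ of the generalized Wilson loop of \cite[\S6]{AZ}. In the same way, a label $\phi\in\cO(G^2)^G$ on the figure eight gives a map $\iota_\phi:H_*(LM\times_MLM)\to\cH_*(M)$.

We also write $\mm:H^{S^1}_*(LM)\to H_{*+1}(LM)$ for the transfer. Formula \eqref{bullet}, with $u$ pulled back to $LM\times LM$, defines the product of two classes in $H_*(LM)$ as a class in the preimage of $T$. That preimage is homotopy equivalent to $LM\times_MLM$, and concatenation then gives the loop product \cite{CJ}.

\begin{prop}\label{loopbracket}
For $f,f'\in\cO(G)^G$, put $\phi(g_1,g_2)=\langle F(g_1),F'(g_2)\rangle$. Then for all $a,b\in H^{S^1}_*(LM)$,
\[
[\iota_fa,\iota_{f'}b]=(-1)^{|a|-m}\,\iota_\phi(\mm a\bullet\mm b).
\]
\end{prop}

\begin{proof}
Let $j_F:C_*(LM)\to N^1$ mark a loop at its base point and label it by $F$. The analogous map $C_*(LM\times LM)\to N^2$, with label $F\otimes F'$, is compatible with $\times$ and commutes with the cap product. On $LM\times_MLM$, its composite with $\ee$ is $\iota_\phi$. It therefore suffices to prove that $\mm\iota_fa=j_F\mm a$.

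By Thom's theorem and linearity, we may assume that $a$ comes from a closed connected manifold $B$, a principal circle bundle $Y\to B$, and a smooth map $Y\to M$. By naturality we may work with networks in $Y$. Triangulate $B$. For a simplex $\sigma$, let $Y_\sigma\simeq S^1$ be the preimage of the open star neighbourhood of $\sigma$ in the barycentric subdivision. By Proposition \ref{qis} and Theorem \ref{acyclic}, the complexes $N(Y_\sigma)$ and $(N/\cI_\infty)(Y_\sigma)$ have homology $\cO(G)^G$, concentrated in degree zero. By Lemma \ref{dpsi}, $N^1(Y_\sigma)$ has no homology above degree one.

The method of acyclic carriers gives a chain map $\tilde\iota$ from the simplicial chains of $B$ to $N(Y)$, carried by the $N(Y_\sigma)$, which takes a vertex to its fibre labelled by $f$. By the same method, its reduction modulo $\cI_\infty$ is homotopic to $\iota_f$.

Represent the transfer by a map taking $\sigma$ to a chain in $Y_\sigma$, where a point of $Y$ is identified with the loop given by its orbit. Then $\mm\tilde\iota$ and $j_F\mm$ are chain maps of degree one, both carried by the $N^1(Y_\sigma)$. On a vertex, both give the class $[S^1]\otimes F\in H_1(S^1;\cF^1)$. This holds for the first map by Lemma \ref{dpsi}, and for the second by definition. The remaining obstructions to a homotopy between them lie in the groups $H_{\dim\sigma+1}(N^1(Y_\sigma))$ with $\dim\sigma\ge1$, which vanish.
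\end{proof}

\begin{cor}\label{gl}
Let $G=\Gl(n,\C)$ and $\langle\zeta,\zeta'\rangle=\tr(\zeta\zeta')$. In every dimension, $\iota_{\tr}:H^{S^1}_*(LM)\to\cH_*(M)$ is a map of graded Lie algebras.
\end{cor}

\begin{proof}
Here $F(g)=g$, so $\phi(g_1,g_2)=\tr(g_1g_2)$. Modulo $\cI_\infty$, a figure eight with this label equals the concatenated loop labelled by $\tr$.
\end{proof}

To recover \eqref{AZmap}, let $\sum_j\alpha_{2j+1}$ be a Maurer--Cartan element in the sense of \cite{AZ}, for the flat connection $\nabla$. Take $R=\C[z]/(z^l)$ with $z$ of degree $-2$. Then $\A=(\nabla+\alpha_1)+\sum_{j\ge1}z^j\alpha_{2j+1}$ is flat. For given $a$ and $b$, the forms and currents in Theorem \ref{derham} are homogeneous. So for large $l$ the truncation has no effect and we may set $z=1$. When $m$, $|a|$ and $|b|$ are even, Corollary \ref{gl} and Theorem \ref{derham} then give \cite[Theorem 7.4]{AZ}, up to the conventions for signs. One takes real parts for $\Gl(n,\C)$, and complexifies the bundle for $\Gl(n,\R)$.

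The following example shows that the relations among diagrams have to be imposed on chains, before taking homology.

\begin{exam}\label{hyp}
Let $M$ be negatively curved, with $m\ge2$, and let $\Gamma$ be a connected finite graph. A component of $\Map(\Gamma,M)$ is a classifying space for the centralizer of the image of $\pi_1\Gamma$. So it is contractible, or equivalent to the space of constant maps, or equivalent to a space of maps into a closed geodesic. Constant maps have constant Wilson functions, and $\cH_{>0}(S^1)=0$. Therefore, for any label, the map $H_*(\Map(\Gamma,M))\to\cH_*(M)$ vanishes in positive degrees. So does every $\iota_f$, for the same reason.

On the other hand, $\cH_{m-1}(M)\ne0$ for $G=\Gl(n,\C)$. Indeed, $\Gl(1)$ is a retract of $\Gl(n)$. For $\Gl(1)$, the algebra $\cO_*(\cM)$ is the free graded commutative algebra over $\C[H_1(M;\mathbb Z)]$ on the spaces $H_i(M)$, $i\ge2$, placed in degree $i-1$ (see \cite{BRY1,BR}).
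\end{exam}

\section{The case of surfaces}\label{surfaces}

Let $m=2$, and let $D,D'$ be chord diagrams in general position. The cycles $\mm D$ and $\mm D'$ move a marked point along the two diagrams, so their intersection is the signed sum of the crossings. Hence
\[
[D,D']=\sum_{p\in D\cap D'}\varepsilon(p)\,D\cup_pD',
\]
where $D\cup_pD'$ is the union with a new chord at $p$. This is the bracket of \cite{AMR}. For $\Gl(n)$ with its standard representation, resolving the chord gives Goldman's formula. In degree zero, $\Psi$ is the homomorphism of \cite{AMR}, and their conjecture asserts its surjectivity for simple $G$.

\begin{cor}\label{amr}
Let $S$ be a compact connected oriented surface, possibly punctured, and let $G$ be a connected complex reductive group. Every regular function on $\Hom(\pi_1S,G)/\!/G$ is a linear combination of Wilson functions of chord diagrams in $S$.
\end{cor}

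\begin{proof}
Choose a map from a wedge of $k$ circles to $S$ which is onto on fundamental groups. Then $\Hom(\pi_1S,G)$ is closed in $G^k$. By reductivity, $\cO(G^k)^G$ maps onto its ring of invariants. Now apply Theorem \ref{span}.
\end{proof}

\appendix

\section{Parallel transport of generalized connections}\label{app}

Let $e:U\times[0,1]\to X$ be a smooth family of paths. In a trivialization of $e^*P$, write the connection form of $e^*\A$ as $dt\,A(t)+A'(t)$, where $A$ and $A'$ do not contain $dt$. At $p\in U$, the coefficient $A(t)$ lies in $\g\otimes\Lambda_p$, where
\[
\Lambda_p=(\Lambda^*T_p^*U\otimes R)^0
\]
is a finite dimensional local commutative algebra. This is the Lie algebra of the Lie group $G(\Lambda_p)$. Functions on $G$ extend to $\Lambda_p$-valued functions on $G(\Lambda_p)$ by Taylor's formula. Define $g(t)\in G(\Lambda_p)$ by
\[
\dot g=-Ag,\qquad g(0)=1.
\]
The \emph{holonomy} along $e$ is $g(1)$. Its expansion in powers of $\alpha$ is the series of Chen's iterated integrals \cite{Ch} used in \cite{AZ}.

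A change of trivialization changes $g(1)$ by a gauge transformation at the two ends. A substitution $t=\varphi(p,t')$ replaces $A$ by $(\partial\varphi/\partial t')A(\varphi)$. It follows that holonomy is multiplicative under concatenation, is inverted by reversal, and is unchanged by reparametrizations, even ones depending on $p$. Rotating a loop through an angle depending on $p$ conjugates its holonomy in $G(\Lambda_p)$. The holonomy along $\tilde e(s,p,t)=e(p,st)$ is $g(s)$.

If $A$ varies by $\dot A$, variation of constants shows that $g(1)$ varies by the left translate of
\begin{equation}\label{variation}
-\int_0^1\Ad(g(s))^{-1}\dot A(s)\,ds.
\end{equation}

Finally, suppose that $\A$ is flat, and put $d'=d_U+d_R$. Flatness implies that $d'+A'(t)$ commutes with $\partial_t+A(t)$. Hence $g(t)^{-1}\circ(d'+A'(t))\circ g(t)$ is independent of $t$, which means that
\[
d'g(1)=g(1)A'(0)-A'(1)g(1).
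\]
Here $A'(0)$ and $A'(1)$ are the connection forms pulled back by the vertices $e_0$ and $e_1$. So $d'$ acts on the holonomies of all edges as a single infinitesimal gauge transformation. Consequently the Wilson form of an invariant label is closed, and that of an equivariant label is covariantly closed.

\end{document}
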